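\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\fn}[2]{{}^{#1}#2}
\newcommand{\re}{{\restriction}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\R}{{\mathfrak R}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PF}{{\mathbb P}{\mathbb F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\bp}{{\mathbf p}}
\title[Isomorphism of Mycielski Ideals]{The Mycielski Ideals are all Tukey Equivalent but need not be Isomorphic}
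\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shelah and Stepr\={a}ns proved that the covering number of the Mycielski ideal $\M_k$ does not depend on the integer $k\geq 2$. Here it is shown that these ideals are all Tukey equivalent, and that whether they are isomorphic is independent of ZFC. They are all isomorphic if $\pp=\cc$, but it is consistent that $\M_j$ embeds into $\M_k$ exactly when $j\leq k$. It is also shown that the covering numbers of the Mycielski and Ros\l anowski ideals can simultaneously take any regular uncountable values allowed by monotonicity.
\end{abstract}
\maketitle

\section{Introduction}

The ideals studied in this paper have their origin in Mycielski's work \cite{My}. There is one for each finite alphabet, and the question to be settled is how much the ideal remembers about the size of the alphabet. Unless something else is said, $j$ and $k$ are integers greater than $1$.

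\begin{defin}
Let $W$ be a countably infinite set. For $A\subseteq\fn{W}{k}$ and $X\subseteq W$ put $A\re X=\{x\re X:x\in A\}$, and call $A$ \emph{full on $X$} if $A\re X=\fn{X}{k}$. The set $A$ is \emph{positive} if it is full on some infinite set, and \emph{null} otherwise. The \emph{Mycielski ideal} $\M_k$, also known as ${\mathfrak P}_k$, is the family of null subsets of $\fn{\omega}{k}$. A \emph{witness} for $A\in\M_k$ assigns to each infinite $X\subseteq\omega$ some $\Phi(X)\in\fn{X}{k}$ such that $\Phi(X)\not\subseteq^*x$ for all $x\in A$.
\end{defin}

\begin{defin}
Write $\PF_k$ for the set of partial functions from $\omega$ to $k$ with coinfinite domain. A set $A\subseteq\fn{\omega}{k}$ is in the \emph{Ros\l anowski ideal} $\R_k$ if there is a map $\Phi:\PF_k\to\PF_k$, again called a witness, such that $p\subseteq\Phi(p)\not\subseteq^*x$ for all $p\in\PF_k$ and $x\in A$.
\end{defin}

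\begin{defin}
An \emph{embedding} of $\M_j$ into $\M_k$ is an injection $f:\fn{\omega}{j}\to\fn{\omega}{k}$ such that, for every $A$, $A\in\M_j$ if and only if $f[A]\in\M_k$. An \emph{isomorphism} is a bijective embedding. An ideal $\mathcal I$ is \emph{Tukey reducible} to an ideal $\mathcal J$ if there are $\varphi:\mathcal I\to\mathcal J$ and $\psi:\mathcal J\to\mathcal I$ such that $\varphi(A)\subseteq B$ implies $A\subseteq\psi(B)$. Two ideals are \emph{Tukey equivalent} if each is reducible to the other.
\end{defin}

For the basic theory of $\M_2$ see \cite{CRSW}. The main theorem of Shelah and Stepr\={a}ns \cite{SS} is that $\cov(\M_j)=\cov(\M_k)$ for all $j$ and $k$. Kuiper and Spinas \cite{KS} later proved that $\M_k$ is Tukey reducible to $\M_{k+1}$. The strongest statement in this direction would be that the ideals $\M_k$ are all isomorphic. The following results determine how much of this is true.
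\begin{itemize}
\item In ZFC the ideals $\M_k$ are all Tukey equivalent, and none of their four standard cardinal invariants depends on $k$ (Theorem~\ref{t:tukey}). Moreover, $\M_j$ embeds into $\M_k$ if $j\leq k$ (Proposition~\ref{p:up}).
\item If $\pp=\cc$, in particular under CH or Martin's Axiom, they are all isomorphic (Theorem~\ref{t:iso}).
\item It is consistent that $\M_k$ embeds into no $\M_j$ with $j<k$, so that no two of them are isomorphic (Theorem~\ref{t:non}).
\end{itemize}

The method also strengthens the second theorem of \cite{SS}. The inclusion $\M_2\subseteq\R_2$ and the monotonicity established in \cite{SS} give
\begin{equation}\label{e:chain}
\cc\geq\cov(\M_2)\geq\cov(\R_2)\geq\cov(\R_3)\geq\cdots.
\end{equation}
Shelah and Stepr\={a}ns realized every non-increasing sequence of regular uncountable cardinals as the sequence of the $\cov(\R_k)$. Brendle \cite[Theorem 3.3]{Br} obtained a model of $\aleph_1=\cov(\R_2)<\cov(\M_2)=\cc=\aleph_2$; in his paper $\R_2$ appears as the Silver ideal $v^0$. Theorem~\ref{t:cov} extends both results by prescribing all the terms of \eqref{e:chain} at once. Singular values are not considered.

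Several ideas are taken from \cite{SS}: the coding of letters by finite sets of coordinates, the forcing which fills a tower, the $\sigma$-centred forcing which then prolongs it, and the use of $j$-branching trees. Choosing an iteration generically is a device of Shelah. So is the plan of defeating a map by adding a real which can have no image \cite[Chapter IV]{Sh}.

\section{Equivalence and isomorphism}

The first lemma collects standard facts, which will be used without comment.

\begin{lemma}\label{l:basic}
The null sets form a $\sigma$-ideal which contains all sets of size less than $\cc$. Every member of $\M_k$ has a witness, and the closure of a null set under finite changes is null. If $A$ is null and $X$ is infinite then $A\re X$ is null. Finally, $\non(\M_k)=\cc$ and $\add(\M_k)=\cov(\M_k)$.
\end{lemma}
\begin{proof}
Given null sets $A_n$ and an infinite $X$, split $X$ into infinite pieces and allot infinitely many pieces to each $n$. Choose $s\in\fn{X}{k}$ so that $s\re Y\notin A_n\re Y$ whenever $Y$ is allotted to $n$. No member of $\bigcup_nA_n$ almost contains $s$. If a union of $\lambda$ null sets is full on an infinite set $X$, then their restrictions to $X$ are null and cover $\fn{X}{k}$; hence $\cov(\M_k)\leq\add(\M_k)$. The rest is immediate.
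\end{proof}

\begin{lemma}\label{l:inj}
Suppose that $f:\fn{\omega}{j}\to\fn{W}{k}$ is such that $f[A]$ is null if and only if $A$ is null. Then there is an embedding of $\M_j$ into $\M_k$, which is continuous if $f$ is.
\end{lemma}
\begin{proof}
Let $W'=\fn{<\omega}{j}$, assumed disjoint from $W$, and let $e(x)\in\fn{W'}{k}$ be the characteristic function of the set of initial segments of $x$. The range of $e$ is null, because at most one of its members is constantly $1$ on any given infinite set. A subset of $\fn{W\cup W'}{k}$ is null exactly when its restrictions to $W$ and $W'$ are both null. So $x\mapsto f(x)\cup e(x)$ is as required, once $W\cup W'$ is identified with $\omega$.
\end{proof}

\begin{propo}\label{p:up}
If $j\leq k$ then there is a continuous embedding of $\M_j$ into $\M_k$.
\end{propo}
\begin{proof}
Assume $j<k$. Choose $r$ with $j^r\geq k$ and a surjection $\pi:\fn{r}{j}\to k$ such that, for each $v<j$, the only preimage of $v$ is the constant sequence with value $v$. For $x\in\fn{\omega}{j}$ and $a\in[\omega]^r$ put $f(x)(a)=\pi(x\re a)$, where $a$ is identified with $r$ in increasing order.

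If $A$ is full on $X$ then $f[A]$ is full on any family of disjoint $r$-element subsets of $X$. Conversely, let $f[A]$ be full on an infinite $Z\subseteq[\omega]^r$. Any two members of $Z$ can be given the values $0$ and $1$, so they are disjoint. Considering the functions from $Z$ to $j$ now shows that $A$ is full on $\{\min a:a\in Z\}$. Apply Lemma~\ref{l:inj}.
\end{proof}

\begin{theor}\label{t:tukey}
The ideals $\M_j$ and $\M_k$ are Tukey equivalent for all $j,k\geq2$. They have the same additivity, covering number, uniformity and cofinality.
\end{theor}
\begin{proof}
There is a map from $\fn{\omega}{j}$ to $\fn{\omega}{k}$ under which preimages of null sets are null. For $j\leq k$ use Proposition~\ref{p:up}, and for $j>k$ apply a surjection from $j$ to $k$ in each coordinate. Let $\{Z_X:X\in[\omega]^{\aleph_0}\}$ be pairwise almost disjoint infinite subsets of $\omega$, and let $f_X:\fn{Z_X}{j}\to\fn{X}{k}$ be a copy of such a map. For $z\in\fn{Z_X}{j}$ let $\hat z\in\fn{\omega}{j}$ be its extension by zeros. For $A\in\M_k$ define
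$$\varphi(A)=\bigcup_X\{\hat z:z\in f_X^{-1}[A\re X]\}.$$
Suppose that $\varphi(A)$ is full on an infinite set $Z$. The constant $1$ is realized on $Z$, so $Z\subseteq Z_X$ for some $X$. Split $Z$ into infinite sets $Z^0$ and $Z^1$. A member of $\varphi(A)$ which is constantly $1$ on $Z^0$ must come from the term indexed by $X$. Hence the null set $f_X^{-1}[A\re X]$ is full on $Z^1$, which is impossible. Thus $\varphi(A)\in\M_j$.

Given $B\in\M_j$, choose $z_X\in\fn{Z_X}{j}\setminus(B\re Z_X)$ for each $X$ and let
$$\psi(B)=\{x\in\fn{\omega}{k}:(\forall X\in[\omega]^{\aleph_0})\ x\re X\neq f_X(z_X)\}\in\M_k.$$
If $\varphi(A)\subseteq B$ then $f_X(z_X)\notin A\re X$ for every $X$, so $A\subseteq\psi(B)$. As $j$ and $k$ were arbitrary, the ideals are Tukey equivalent. Tukey equivalent ideals have the same additivity and cofinality, and Lemma~\ref{l:basic} accounts for the other two invariants.
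\end{proof}

\begin{theor}\label{t:iso}
If $\pp=\cc$ then $\M_j$ and $\M_k$ are isomorphic for all $j,k\geq2$.
\end{theor}
\begin{proof}
Let $j<k$ and let $f$ be a continuous embedding of $\M_j$ into $\M_k$. It is enough to find an embedding $g$ in the other direction. Indeed, the Cantor--Bernstein argument then gives a bijection which agrees with $f$ on some set and with $g^{-1}$ on its complement, and any such bijection is an isomorphism. By Lemma~\ref{l:inj} there is no need to make $g$ injective.

The range $R$ of $f$ is compact, and so it is a retract of $\fn{\omega}{k}$. Hence $f^{-1}$ extends to a continuous $\rho:\fn{\omega}{k}\to\fn{\omega}{j}$. Identify each infinite $X\subseteq\omega$ with $\omega$ in increasing order, and put
$$S_X=\{x\in\fn{\omega}{k}:x\re X\in R\},\qquad\rho_X(x)=\rho(x\re X).$$
Since $\rho_X[A\cap S_X]=f^{-1}[A\re X]$, this set is null if $A$ is null, and it is all of $\fn{\omega}{j}$ if $A$ is full on $X$.

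Let $C$ be the countable set of continuous maps from $\fn{\omega}{k}$ to $j$, and let $W=C\times\fn{<\omega}{2}$. Define $G:\fn{\omega}{k}\to\fn{W}{j}$ by $G(x)(\gamma,\sigma)=\gamma(x)$. With $\chi_X$ the characteristic function of $X$, the sets
$$Z_X=\{(\rho_X(\cdot)(n),\chi_X\re n):n\in\omega\}$$
are pairwise almost disjoint, and $G(x)\re Z_X$ is a copy of $\rho_X(x)$. The map $G$ may send null sets to positive sets. This will be corrected by erasing part of each $G(x)$.

List $\fn{\omega}{k}$, $[\omega]^{\aleph_0}$ and $[W]^{\aleph_0}$ without repetition as $\{x_\alpha\}_{\alpha<\cc}$, $\{X_\alpha\}_{\alpha<\cc}$ and $\{Y_\alpha\}_{\alpha<\cc}$. For $\beta<\cc$ let
$${\mathcal A}_\beta=\{Z_{X_\alpha}:\alpha<\beta\text{ and }x_\beta\in S_{X_\alpha}\},$$
and let ${\mathcal B}_\beta$ consist of those $Y_\alpha$, $\alpha<\beta$, which are almost disjoint from every member of ${\mathcal A}_\beta$. By Bell's theorem \cite{Be}, $\pp=\cc$ implies Martin's Axiom for $\sigma$-centred orders. Almost disjoint forcing therefore gives $E_\beta\subseteq W$ whose intersection with each member of ${\mathcal A}_\beta$ is finite and with each member of ${\mathcal B}_\beta$ is infinite. Let $g(x_\beta)$ be $0$ on $E_\beta$ and agree with $G(x_\beta)$ elsewhere.

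For each $X$, all but fewer than $\cc$ points $x\in S_X$ satisfy $g(x)\re Z_X=^*G(x)\re Z_X$. Consequently, for every $A$,
\begin{equation}\label{e:local}
g[A\cap S_X]\re Z_X\text{ is null if and only if }\rho_X[A\cap S_X]\text{ is null.}
\end{equation}
In particular, $g[A]$ is positive whenever $A$ is.

Now suppose that $A$ is null but $g[A]$ is full on an infinite $Y$. After shrinking $Y$, either $Y\subseteq Z_X$ for some $X$, or $Y$ is almost disjoint from every $Z_X$. Put $A'=A\cap S_X$ in the first case and $A'=\emptyset$ in the second. By \eqref{e:local}, $g[A']\re Y$ is null. Split $Y$ into infinite sets $Y^0$ and $Y^1$. For all but fewer than $\cc$ points $x_\beta\in A\setminus A'$ the set $Y^0$ is in ${\mathcal B}_\beta$, and then $g(x_\beta)$ has a zero in $Y^0$. So the set of members of $\fn{Y}{j}$ which are constantly $1$ on $Y^0$ is covered by $g[A']\re Y$ and fewer than $\cc$ further points. It is therefore null, although it is full on $Y^1$.
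\end{proof}

\section{Sealed towers}

This section contains the tools shared by the two consistency proofs. For a partial function $h$ from $\omega$ to $k$ and $\sigma\in\fn{<\omega}{k}$, put
$$h^\sigma=\sigma\cup h\re[|\sigma|,\omega),\qquad[h]=\{x\in\fn{\omega}{k}:h\subseteq x\},\qquad[h]^*=\bigcup_\sigma[h^\sigma].$$
For questions of continuity, a partial function from $\omega$ to $\omega$ is regarded as a total function with an extra value meaning ``undefined''. Names for reals are always given by countably many maximal antichains, and $N$ denotes a transitive model of set theory.

\begin{defin}
A \emph{tower} is a non-empty $\subseteq^*$-increasing sequence $\HH=\langle h_\xi:\xi<\zeta\rangle$ in $\PF_k$. The order $\Q(\HH)$ consists of those $q\in\PF_k$ whose graph has finite symmetric difference with that of some $h_\xi$; larger functions are stronger conditions. A point $x\in\fn{\omega}{k}$ is \emph{generic} for $\Q(\HH)$ if the filter $\{q\in\Q(\HH):q\subseteq x\}$ is.
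\end{defin}

Two conditions are compatible exactly when their union is a function, and the union is then a condition. Every generic filter comes from a generic point $x$, and $h_\xi\subseteq^*x$ for all $\xi$. If $\zeta$ is a successor or has countable cofinality then $\Q(\HH)$ has a countable dense subset.

\begin{defin}
Let $\HH\in N$ be a tower. A function $h\in\PF_k$ \emph{seals $\HH$ over $N$} if, for every dense open $D\subseteq\Q(\HH)$ in $N$, there are infinitely many $l$ such that $h^\tau$ extends a member of $D$ for every $\tau\in\fn{l}{k}$.
\end{defin}

Such an $h$ almost contains every term of $\HH$, and any member of $\PF_k$ almost containing $h$ also seals $\HH$ over $N$.

\begin{lemma}\label{l:exist}
If $x$ is $\Q(\HH)$-generic over $N$, then some $\sigma$-centred order in $N[x]$ adds a function sealing $\HH$ over $N$. If $\HH$ is countable in $N$, such a function exists in any extension of $N$ by a Cohen real.
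\end{lemma}
\begin{proof}
Force with the pairs $(q,l)\in\Q(\HH)\times\omega$ such that $q\subseteq x$, where $(q',l')$ extends $(q,l)$ if $q'\supseteq q$, $l'\geq l$ and $q'\re l=q\re l$. The conditions with given $l$ and $q\re l$ form a centred set. The union $h$ of the first coordinates in a generic filter belongs to $\PF_k$. If $D\in N$ is dense open then
$$D_l=\{r\in\Q(\HH):(\forall\tau\in\fn{l}{k})\ r^\tau\in D\}$$
is dense, as is seen by treating the finitely many $\tau$ in turn. Given $(q,l)$, choose $r\in D_l$ with $r\subseteq x$. Then $(q\cup r\re[l,\omega),l)$ extends $(q,l)$ and forces $r^\tau\subseteq h^\tau$ for all $\tau\in\fn{l}{k}$. Since $l$ can first be increased at will, $h$ seals $\HH$. If $\HH$ is countable then the two step iteration has a countable dense subset, so it is equivalent to Cohen forcing.
\end{proof}

\begin{lemma}\label{l:seal}
Suppose that $h$ seals $\HH$ over $N$.
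\begin{enumerate}
\item Every $w\in[h]^*$, in any larger model, is $\Q(\HH)$-generic over $N$.
\item If $\dot y\in N$ is a $\Q(\HH)$-name for a partial function from $\omega$ to $\omega$, then the evaluation map $F(w)=\dot y[w]$ is continuous on each $[h^\sigma]$, and is coded in any model containing $\dot y$ and $h$.
\item If $\HH'$ end extends $\HH$ and has a term almost containing $h$, then every predense subset of $\Q(\HH)$ in $N$ is predense in $\Q(\HH')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), given $D$, choose $l$ as in the definition with $h\re[l,\omega)\subseteq w$ and take $\tau=w\re l$. For (2), let $D$ be the set of conditions deciding $\dot y(n)$ and choose such an $l\geq|\sigma|$. Then $F(w)(n)$ depends only on $w\re l$ for $w\in[h^\sigma]$. For (3), note that for all sufficiently large $l$ a given member of $\Q(\HH')$ can be extended to contain $h^\tau$ for some $\tau\in\fn{l}{k}$.
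\end{proof}

\begin{lemma}\label{l:interior}
Let $\HH\in N$ have last term $h$, and let $x$ be $\Q(\HH)$-generic over $N$. Let $F$ be a map from $[h]^*$ to partial functions which is continuous on each $[h^\sigma]$ and coded in $N$. If $t\in N$ and $t\subseteq F(x)$, then all sufficiently long $\sigma\subseteq x$ satisfy
$$x\in[h^\sigma]\quad\text{and}\quad(\forall w\in[h^\sigma])\ t\subseteq F(w).$$
\end{lemma}
\begin{proof}
Choose $\tau$ with $h^\tau\subseteq x$. Below $h^\tau$ the order consists of the finite extensions of $h^\tau$, so $x$ is a Cohen generic point of $[h^\tau]$. It therefore lies in the relative interior of the closed set $\{w\in[h^\tau]:t\subseteq F(w)\}$.
\end{proof}

From now on, \emph{iteration} means finite support iteration of ccc orders. The initial segments of an iteration are denoted by $\Poset_\alpha$, and $V_\alpha$ is the corresponding extension of the ground model $V$.

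\begin{defin}
Consider an iteration of length $\delta$, where $\cf(\delta)>\omega$. A \emph{sealed tower at $\delta$} is given by two sequences in $V$: an increasing sequence $\langle\delta_\xi:0<\xi<\zeta\rangle$ cofinal in $\delta$, and a sequence of $\Poset_{\delta_{\xi+1}}$-names $h_\xi$ for $\xi<\zeta$. It must be forced that $\HH=\langle h_\xi:\xi<\zeta\rangle$ is a tower and that $h_\xi$ seals $\HH\re\xi$ over $V_{\delta_\xi}$ whenever $0<\xi<\zeta$.
\end{defin}

\begin{lemma}\label{l:tower}
If $\HH$ is a sealed tower at $\delta$ then $\Q(\HH)$ is ccc in $V_\delta$. Its generic point is $\Q(\HH\re\xi)$-generic over $V_{\delta_\xi}$ for $0<\xi<\zeta$. Each $\Q(\HH)$-name for a real in $V_\delta$ is, for all sufficiently large $\xi$, a $\Q(\HH\re\xi)$-name in $V_{\delta_\xi}$.
\end{lemma}
\begin{proof}
Let $A$ be a $\Poset_\delta$-name for a maximal antichain. For $\eta<\zeta$ let $A_\eta$ name a countable subset of $A$ such that each of the countably many $q=^*h_\eta$ is compatible with a member of $A_\eta$. Since $\Poset_\delta$ is ccc and $\cf(\zeta)>\omega$, there is $\eta'>\eta$ such that $A_\eta$ has a $\Poset_{\delta_{\eta'}}$-name and is forced to be a subset of $\Q(\HH\re\eta')$. In $V$ put $\eta_0=0$, $\eta_{n+1}=\eta_n'$ and $\xi=\sup_n\eta_n$. Then $\bigcup_nA_{\eta_n}$ belongs to $V_{\delta_\xi}$ and is predense in $\Q(\HH\re\xi)$. By Lemma~\ref{l:seal}(3) it is predense in $\Q(\HH)$, so it is all of $A$.

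The second assertion is Lemma~\ref{l:seal}(1). The third holds because a name for a real now involves only countably many conditions and is itself coded by a real.
\end{proof}

\begin{lemma}\label{l:approx}
Let $y$ be a partial function from $\omega$ to $\omega$.
\begin{enumerate}
\item If $y$ lies in a $\sigma$-centred extension of $N$, there are countably many partial functions $y_n\in N$ such that every $t\subseteq y$ in $N$ is contained in some $y_n$. If the forcing is countable, the $y_n$ can be taken to be subsets of $y$.
\item If $y\in V_\beta$ and $\cf(\beta)=\omega$, there are countably many $y_n\subseteq y$ in $\bigcup_{\alpha<\beta}V_\alpha$ such that every $t\subseteq y$ in this union is contained in some $y_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $y_n$ consist of the pairs forced into $\dot y$ by some member of the $n$-th centred set. If the forcing is countable, use instead the pairs forced into $\dot y$ by the $n$-th member of the generic filter. For (2), let $\langle\beta_n\rangle_{n\in\omega}$ increase to $\beta$, and let $y_n$ consist of the pairs forced into $\dot y$ by some member of the generic filter which lies in $\Poset_{\beta_n}$. A name for $t$ and a condition forcing $t\subseteq y$ both occur by some stage $\beta_n$, and then $t\subseteq y_n$.
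\end{proof}

The iterations will be chosen generically. The routine proof of the next lemma is in the appendix.

\begin{lemma}\label{l:generic}
Let $\theta=\theta^{<\theta}\geq\aleph_2$. Let $\K\subseteq H(\theta)$ be a non-empty set of iterations, possibly with some stages marked, ordered by end extension. Suppose that $\K$ has no maximal member and is closed under direct limits of chains of length less than $\theta$. Let $\Poset_\theta$ be the limit of the $\K$-generic chain. Then:
\begin{enumerate}
\item $\K$ adds no sequences of ordinals of length less than $\theta$, and forces that $\Poset_\theta$ is ccc;
\item $\K*\Poset_\theta$ preserves cofinalities and forces $\cc\leq\theta$;
\item if $\dot a$ is a $\K*\Poset_\theta$-name for a real, or for a set of fewer than $\theta$ reals, then every member of $\K$ has an extension, of some length $\alpha$, which forces $\dot a$ to equal a $\Poset_\alpha$-name from $V$.
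\end{enumerate}
\end{lemma}

The extension by $\K*\Poset_\theta$ will be called the \emph{final model}. For $\alpha<\theta$, $V_\alpha$ continues to denote the extension of $V$ by $\Poset_\alpha$ alone.

\section{The Mycielski Ideals may be Pairwise Non-isomorphic}

\begin{theor}\label{t:non}
If ZFC is consistent, then so is ZFC together with $\cc=\aleph_2$ and the following statement: for all $j,k\geq2$, the ideal $\M_k$ embeds into $\M_j$ if and only if $k\leq j$.
\end{theor}

Given a supposed embedding $g$ of $\M_k$ into $\M_j$ with $j<k$, a null set $A$ and a witness $\Phi$ for $g[A]$ will be fixed. A tower will then be built whose generic point $x$ lies in $A$, although $g(x)$ extends some $\Phi(Z)$. To dictate a value of $g(x)$ it is enough to choose among $j$ alternatives on a finite block of coordinates. At each coordinate this leaves one of the $k$ letters unused, and the unused letters keep $x$ in $A$.

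Since $g$ is not assumed to be definable, some control over it must first be extracted in ZFC.

\begin{lemma}\label{l:test}
Let $g$ embed $\M_k$ into $\M_j$, let $Y\subseteq\omega$ be infinite and let $U\subseteq\fn{\omega}{j}$ be countable. There are $s\in\fn{Y}{k}$ and a set $T$ of fewer than $\cc$ partial functions from $\omega$ to $j$ such that
\begin{itemize}
\item each $t\in T$ agrees with each $u\in U$ at some point;
\item if $s\subseteq^*x\in\fn{\omega}{k}$ then $g(x)$ extends a member of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose not, and list $\fn{Y}{k}$ and $[\omega]^{\aleph_0}$ as $\{s_\alpha\}_{\alpha<\cc}$ and $\{Z_\alpha\}_{\alpha<\cc}$. Define $x_\alpha$ and $t_\alpha$ recursively. By assumption there is $x_\alpha\supseteq^*s_\alpha$ such that $g(x_\alpha)$ extends no $t_\beta$ with $\beta<\alpha$. There are $\cc$ members of $\fn{Z_\alpha}{j}$ which agree with each $u\in U$ somewhere. Let $t_\alpha$ be one which differs from $g(x_\beta)\re Z_\alpha$ for all $\beta\leq\alpha$.

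The $t_\alpha$ show that $\{g(x_\alpha):\alpha<\cc\}$ is null. Hence $\{x_\alpha:\alpha<\cc\}$ is null. But a witness for this set can have no value at $Y$.
\end{proof}

Assume that $V$ satisfies GCH and let $\theta=\aleph_2$. Let $\K$ consist of the iterations in $H(\aleph_2)$ such that the iterand at each stage $\delta$ is either
\begin{itemize}
\item Cohen forcing, adding $c_\delta\in\fn{\omega}{\omega}$, or
\item $\Q(\HH)$ for a sealed tower $\HH$ at $\delta$ of length $\omega_1$, over any finite alphabet.
\end{itemize}
The second alternative can occur only if $\cf(\delta)=\omega_1$. Lemma~\ref{l:generic} applies to $\K$. Each $V_\alpha$ with $\alpha<\omega_2$ satisfies CH, and $\cc=\aleph_2$ in the final model. The next lemma is a form of the $\sigma$-subalgebra property studied in \cite{FKS}.

\begin{lemma}\label{l:trace}
Let $\alpha<\omega_2$ be a successor and let $y$ be a partial function from $\omega$ to $\omega$ in the final model. There are countably many $y_n\subseteq y$, each in $V_\alpha$, such that every $t\subseteq y$ in $V_\alpha$ is contained in some $y_n$.
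\end{lemma}
\begin{proof}
Use induction on the least $\beta\geq\alpha$ with $y\in V_\beta$. The case $\beta=\alpha$ is trivial, and $\beta$ cannot have uncountable cofinality. If $\cf(\beta)=\omega$, apply the induction hypothesis to each function given by Lemma~\ref{l:approx}(2).

If $\beta=\delta+1>\alpha$, then $y$ lies in an extension of some $V_\gamma$, with $\alpha\leq\gamma\leq\delta$, by a countable order. For a Cohen iterand take $\gamma=\delta$. For a tower, $\alpha<\delta$ because $\alpha$ is a successor, and Lemma~\ref{l:tower} provides $\gamma=\delta_\xi$. Now apply the induction hypothesis to each function given by Lemma~\ref{l:approx}(1).
\end{proof}

By Proposition~\ref{p:up}, Theorem~\ref{t:non} will follow once a contradiction is derived from the assumption that $j<k$ and some $(\bp_0,\dot p)\in\K*\Poset_{\omega_2}$ forces $g$ to embed $\M_k$ into $\M_j$.

Work for a moment in a final model containing this condition. Let $s(Y,U)$ and $T(Y,U)$ be given by Lemma~\ref{l:test}. Since each $V_\gamma$ has only $\aleph_1$ reals, there is an unbounded set $B\subseteq\omega_2$ of ordinals of cofinality $\omega$ such that
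\begin{equation}\label{e:closed}
\text{if }\gamma<\beta\in B\text{ and }Y,U\in V_\gamma\text{ then }s(Y,U)\in V_\beta.
\end{equation}
Let $\bar c_\beta$ be $c_\beta$ reduced modulo $k$, and put
$$A=\{x\in\fn{\omega}{k}:(\forall\beta\in B)(\forall X\in[\omega]^{\aleph_0}\cap V_\beta)\ \bar c_\beta\re X\not\subseteq x\}.$$
Every $X$ belongs to $V_\beta$ for some $\beta\in B$, so $A$ is null. Let $\Phi$ be a witness for $g[A]\in\M_j$.

Return to $V$ and fix names for these objects. They may be chosen so that even the trivial condition forces that $s(Y,U)\in\fn{Y}{k}$, that $\Phi(Z)\in\fn{Z}{j}$, and that $T(Y,U)$ is a set of at most $\aleph_1$ partial functions.

A chain of extensions $\bp_\xi$ of $\bp_0$, of successor lengths $\delta_\xi$ for $0<\xi<\omega_1$, will be constructed together with names for a tower $\HH=\langle h_\xi:\xi<\omega_1\rangle$ in $\PF_k$. Put $h_0=\emptyset$. If $\xi=1$ or $\xi$ is a limit, obtain $\bp_\xi$ by appending one Cohen stage to the limit of the earlier conditions.

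At step $\xi>0$ a bookkeeping function supplies a sequence $\langle\dot y_i:i\in\omega\rangle\in V_{\delta_\xi}$ of $\Q(\HH\re\xi)$-names for partial functions from $\omega$ to $j$. By CH there are only $\aleph_1$ $\Poset_{\delta_\xi}$-names for such sequences to consider, and by Lemma~\ref{l:seal}(3) they remain eligible at later steps. So it can be arranged that each sequence which is ever eligible is eventually supplied.

To carry out step $\xi$, append a Cohen stage to $\bp_\xi$ and work in $V_{\delta_\xi+1}$. By Lemma~\ref{l:exist} there is $h$ sealing $\HH\re\xi$ over $V_{\delta_\xi}$. Let $W=\omega\setminus\dom(h)$ and let $F_i$ be the evaluation map of $\dot y_i$ on $[h]^*$.

\begin{defin}
Let $i\in\omega$ and $\sigma\in\fn{<\omega}{k}$. A \emph{switch} for $(i,\sigma)$ consists of a finite set $a\subseteq W\setminus|\sigma|$, called its \emph{support}, an integer $n$, and functions $e_0,\dots,e_{j-1}\in\fn{a}{k}$ such that
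$$(\forall v<j)(\forall w\in[h^\sigma\cup e_v])\ F_i(w)(n)=v.$$
The pair $(i,\sigma)$ is \emph{active} if it has switches with $\min a$ arbitrarily large.
\end{defin}

Supports are non-empty because $j\geq2$. Two switches for the same pair with disjoint supports have different integers $n$, since otherwise $e_0$ from one could be combined with $e_1$ from the other.

Recursively choose non-empty finite sets $a_r\subseteq W$ for $r\in\omega$ so that, with $l_r=\max a_r+1$, the following hold.
\begin{enumerate}
\item[(a)] $W$ meets the interval $[l_r,\min a_{r+1})$.
\item[(b)] If $i\leq r$, $|\sigma|=l_r$ and $(i,\sigma)$ is not active, then it has no switch whose support is contained in $[\min a_{r+1},\omega)$.
\item[(c)] Each $r$ is either left \emph{free} or \emph{assigned} to one active pair. In the second case $a_r$ is the support of a chosen switch $(a_r,n_r,e^r_0,\dots,e^r_{j-1})$ for that pair.
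\item[(d)] Infinitely many $r$ are free, and infinitely many are assigned to each active pair.
\end{enumerate}
This is possible because (a) and (b) only require $\min a_{r+1}$ to be large. Let $Y$ be the union of the $a_r$ with $r$ free. For active $(i,\sigma)$ let $Z_{i,\sigma}$ be the infinite set of all $n_r$ with $r$ assigned to $(i,\sigma)$.

For each inactive pair $(i,\sigma)$ as in (b) there is $u_{i,\sigma}\in\fn{\omega}{j}$ such that, for every $n$ and every partial function $e$ from $W\setminus\min a_{r+1}$ to $k$,
\begin{equation}\label{e:omit}
\text{not every }w\in[h^\sigma\cup e]\text{ satisfies }F_i(w)(n)=u_{i,\sigma}(n).
\end{equation}
Otherwise, for some $n$, each value $v<j$ would be guaranteed by some such $e_v$. Since $F_i(w)(n)$ depends on only finitely many coordinates of $w\in[h^\sigma]$, the $e_v$ could be made finite and then extended to a common domain, contrary to (b). Let $U$ be the set of all these $u_{i,\sigma}$, and define
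$$h_\xi=h\cup s(Y,U)\cup\bigcup\bigl\{e^r_{\Phi(Z_{i,\sigma})(n_r)}:(i,\sigma)\text{ is active and }r\text{ is assigned to it}\bigr\}.$$
By (a) this is a $\K*\Poset_{\omega_2}$-name for a member of $\PF_k$ extending $h$. Use Lemma~\ref{l:generic}(3) to find an extension $\bp_{\xi+1}$, of successor length $\delta_{\xi+1}$, which makes $h_\xi$ and $T(Y,U)$ into $\Poset_{\delta_{\xi+1}}$-names. This completes step $\xi$.

At the end, $\HH$ is a sealed tower at $\delta=\sup_\xi\delta_\xi$. Append $\Q(\HH)$ to the limit of the $\bp_\xi$ to obtain $\bp\in\K$. Pass to a final model containing $(\bp,\dot p)$, and let $x$ be the generic point added at stage $\delta$. The next two lemmas contradict the choice of $\Phi$, and so they finish the proof of Theorem~\ref{t:non}.

\begin{lemma}
The point $x$ belongs to $A$.
\end{lemma}
\begin{proof}
Suppose that $\beta\in B$, that $X\in V_\beta$ is infinite, and that $t=\bar c_\beta\re X\subseteq x$. By Cohen genericity $x\notin V_\beta$, and $\cf(\beta)\neq\cf(\delta)$. Hence $\beta<\delta$. Let $\xi>0$ be least with $\beta<\delta_\xi$. Then $t\in V_{\delta_\xi}$, and $x$ is $\Q(\HH\re\xi)$-generic over this model. The conditions which either contain $t$ or disagree with $t$ are dense. Therefore $t\subseteq^*h_\eta$ for some $\eta<\xi$, and $\eta>0$ because $t$ is infinite.

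Now $\delta_\eta\leq\beta$, the ordinal $\delta_\eta$ is a successor and $\beta$ is a limit, so $\delta_\eta+1<\beta$. The function $h$, the sequence of switches and the sets $Y$ and $U$ of step $\eta$ belong to $V_{\delta_\eta+1}$. By \eqref{e:closed}, $s(Y,U)\in V_\beta$. Since $j<k$, there is $w\in\fn{\omega}{k}\cap V_\beta$ which differs from $h\cup s(Y,U)$ at every point of its domain and satisfies
$$w(m)\notin\{e^r_0(m),\dots,e^r_{j-1}(m)\}$$
whenever $r$ is assigned and $m\in a_r$. Whatever the values of $\Phi$ may be, $w$ agrees with $h_\eta$ nowhere. But $\bar c_\beta$ agrees with $w$ at infinitely many points of $X$, which contradicts $t\subseteq^*h_\eta$.
\end{proof}

\begin{lemma}
There is an infinite $Z$ such that $\Phi(Z)\subseteq g(x)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:trace} to $g(x)$ with $\alpha=\delta+1$. By Lemma~\ref{l:generic}(1), the resulting countable family is covered by a countable set in $V_{\delta+1}$. So there is a sequence $\langle y_i:i\in\omega\rangle\in V_{\delta+1}$ of partial functions from $\omega$ to $j$ such that
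\begin{equation}\label{e:between}
\text{if }t\in V_{\delta+1}\text{ and }t\subseteq g(x)\text{ then }t\subseteq y_i\subseteq g(x)\text{ for some }i.
\end{equation}
By Lemma~\ref{l:tower} and the bookkeeping, names for this sequence were supplied at some step $\xi$. In the notation of that step, $y_i=F_i(x)$ for all $i$.

Since $s(Y,U)\subseteq h_\xi\subseteq^*x$, some $t\in T(Y,U)$ is contained in $g(x)$. Choose $i$ as in \eqref{e:between}. The function $t$ belongs to $V_{\delta_{\xi+1}}$, and $x$ is $\Q(\HH\re(\xi+1))$-generic over that model. By Lemma~\ref{l:interior} there is $r\geq i$ such that, for $\sigma=x\re l_r$,
$$x\in[h_\xi^\sigma]\quad\text{and}\quad(\forall w\in[h_\xi^\sigma])\ t\subseteq F_i(w).$$
Here $h_\xi^\sigma=h^\sigma\cup e$ with $\dom(e)\subseteq W\setminus\min a_{r+1}$. If $(i,\sigma)$ were not active, \eqref{e:omit} would show that $t$ agrees with $u_{i,\sigma}\in U$ nowhere, contrary to the choice of $T(Y,U)$.

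So $(i,\sigma)$ is active. Put $Z=Z_{i,\sigma}$. If $r'$ is assigned to this pair then $\min a_{r'}\geq|\sigma|$, and hence $x\supseteq h^\sigma\cup e^{r'}_{\Phi(Z)(n_{r'})}$. It follows that $F_i(x)(n_{r'})=\Phi(Z)(n_{r'})$. Thus $\Phi(Z)\subseteq y_i\subseteq g(x)$.
\end{proof}

\section{All the Covering Numbers may be Prescribed at Once}

\begin{theor}\label{t:cov}
Let $\theta=\theta^{<\theta}\geq\aleph_2$, and let $\theta\geq\kappa(1)\geq\kappa(2)\geq\cdots$ be regular uncountable cardinals. There is a cofinality preserving extension in which $\pp=\cc=\theta$ and, for all $k\geq2$,
$$\cov(\M_k)=\kappa(1)\qquad\text{and}\qquad\add(\R_k)=\cov(\R_k)=\kappa(k).$$
\end{theor}

By Theorem~\ref{t:iso}, the Mycielski ideals are all isomorphic in this model. As in \cite{SS}, Cohen reals will give the upper bounds and towers will give the lower bounds. In this section the indices $j$ and $k$ may equal $1$; this index refers to $\M_2$.

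Consider iterations in which certain stages $\beta$ are marked, each marked stage adding a Cohen real $c_\beta\in\fn{\omega}{\omega}$.

\begin{defin}
Let $\beta$ be marked. A \emph{$1$-pattern at $\beta$} is the reduction modulo $2$ of $c_\beta\re X$, where $X\in V_\beta$ is infinite. For $k\geq2$, a \emph{$k$-pattern at $\beta$} is a function
$$p\cup\{(n,c_\beta(n)):n\notin\dom(p)\text{ and }c_\beta(n)<k\}$$
where $p\in\PF_k\cap V_\beta$. For a partial function $y$ from $\omega$ to $\omega$, let $\Gamma_k(y)$ be the set of marked $\beta$ such that $y$ almost contains a $k$-pattern at $\beta$.
\end{defin}

By genericity, a $k$-pattern belongs to $\PF_k$ if $k\geq2$, and no function in $V_\beta$ almost contains a pattern at $\beta$. So if $y\in V_\alpha$ then $\Gamma_k(y)\subseteq\alpha$, and this set does not change as the iteration continues. Let $\K$ consist of the marked iterations in $H(\theta)$ which force
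\begin{equation}\label{e:small}
|\Gamma_k(y)|<\kappa(k)\text{ for all }k\geq1\text{ and all partial functions }y.
\end{equation}

Any $\sigma$-centred order of size less than $\theta$, and also a marked Cohen stage, may be appended to a member of $\K$. Indeed, if the new stage is $\alpha$, Lemma~\ref{l:approx}(1) gives $\Gamma_k(y)\subseteq\{\alpha\}\cup\bigcup_n\Gamma_k(y_n)$ with $y_n\in V_\alpha$. In the same way Lemma~\ref{l:approx}(2) shows that $\K$ is closed under limits of countable cofinality. At limits of uncountable cofinality there are no new reals. So Lemma~\ref{l:generic} applies.

By density, the marked stages are unbounded in $\theta$. Also, every filter base of fewer than $\theta$ infinite subsets of $\omega$ receives a pseudo-intersection from a $\sigma$-centred iterand. Hence $\pp=\cc=\theta$ in the final model.

\begin{lemma}\label{l:upper}
In the final model, $\cov(\M_2)\leq\kappa(1)$ and $\cov(\R_k)\leq\kappa(k)$ for $k\geq2$.
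\end{lemma}
\begin{proof}
Fix $k\geq1$ and split the marked stages into unbounded sets $B_i$ for $i<\kappa(k)$. Let $A_i$ be the set of $y:\omega\to\max(k,2)$ such that $\Gamma_k(y)\cap B_i=\emptyset$. The $k$-patterns at stages in $B_i$ provide a witness that $A_i$ is in $\R_k$, or in $\M_2$ if $k=1$. By \eqref{e:small} the $A_i$ cover the space.
\end{proof}

For the lower bounds, fix $j\geq1$, an infinite cardinal $\lambda<\kappa(j)$ and $\bp_0\in\K$. For $0<\xi<\lambda$ let $\Phi_\xi$ name a witness for a set $A_\xi$ in $\R_j$, or in $\M_2$ if $j=1$. Let $h_0$ name an arbitrary member of $\PF_j$ if $j\geq2$, and let $h_0=\emptyset$ if $j=1$.

Build a continuous chain of extensions $\bp_\xi$ of $\bp_0$, of lengths $\delta_\xi$ for $0<\xi\leq\lambda$, and a tower $\HH=\langle h_\xi:\xi<\lambda\rangle$ over the alphabet $\max(j,2)$. Choose $\bp_1$ so that $h_0$ becomes a $\Poset_{\delta_1}$-name. At step $\xi$ append to $\bp_\xi$ four unmarked stages, which add in turn:
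\begin{itemize}
\item a generic point for $\Q(\HH\re\xi)$;
\item a function $f_\xi$ sealing $\HH\re\xi$ over $V_{\delta_\xi}$, as in Lemma~\ref{l:exist};
\item a Cohen generic point $z_\xi$ of $[f_\xi]$;
\item a Hechler real.
\end{itemize}
From the Hechler real obtain an infinite $X_\xi=\{a_0<a_1<\cdots\}\subseteq\omega\setminus\dom(f_\xi)$ in $V_{\delta_\xi+4}$ such that
\begin{equation}\label{e:sparse}
(\forall b\in\fn{\omega}{\omega}\cap V_{\delta_\xi+3})\quad b(a_i+1)\leq a_{i+1}\text{ for all but finitely many }i.
\end{equation}
If $\xi=\lambda$, stop. Otherwise put
$$h_\xi=\begin{cases}f_\xi\cup\Phi_\xi(X_\xi)&\text{if }j=1,\\ \Phi_\xi(z_\xi\re(\omega\setminus X_\xi))&\text{if }j\geq2,\end{cases}$$
and choose $\bp_{\xi+1}$ so that this becomes a $\Poset_{\delta_{\xi+1}}$-name. In both cases $h_\xi$ extends $f_\xi$ and has coinfinite domain; for $j=1$ the latter follows from \eqref{e:sparse}. The four iterands are $\sigma$-centred, except perhaps for the first when $\cf(\xi)>\omega$. So the following lemma is all that is needed to keep the construction inside $\K$.

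\begin{lemma}\label{l:preserve}
Suppose that $\zeta\leq\lambda$ has uncountable cofinality and $\bp_\zeta\in\K$ has been constructed. The result of appending $\Q(\HH\re\zeta)$ to $\bp_\zeta$ belongs to $\K$.
\end{lemma}
\begin{proof}
The tower $\HH\re\zeta$ is sealed at $\delta=\delta_\zeta$, so the new iterand is ccc by Lemma~\ref{l:tower}. Let $x$ be its generic point, let $y\in V_\delta[x]$ be a partial function and let $k\geq1$. Choose $\xi_0>0$ such that $y$ has a $\Q(\HH\re\xi)$-name in $V_{\delta_\xi}$ whenever $\xi_0\leq\xi<\zeta$. For successor $\xi$ this order is $\sigma$-centred, so Lemma~\ref{l:approx}(1) and \eqref{e:small} give $|\Gamma_k(y)\cap\delta_\xi|<\kappa(k)$. Thus $\Gamma_k(y)$ is a subset of $\delta$ all of whose bounded parts have size less than $\kappa(k)$.

Since $\kappa(k)$ is regular, this is enough unless $\cf(\zeta)=\kappa(k)$. In that case $\kappa(k)\leq\lambda<\kappa(j)$, so $k>j$. It will be shown that $\Gamma_k(y)$ is then bounded in $\delta$.

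\smallskip\noindent\emph{Case 1: $j\geq2$.} Let $\xi=\xi_0$, and drop the subscript from $f_\xi$, $z_\xi$ and $X_\xi$. Let $F$ be the evaluation map on $[f]^*$ of the name for $y$. It is coded in $V_{\delta_\xi+2}$, and $F(x)=y$.

In $V_{\delta_\xi+3}$ choose a strictly increasing function $m$ such that, for $\sigma,\tau\in\fn{l}{j}$, the sequences $F(z^\sigma)$ and $F(z^\tau)$ are either equal or differ below $m(l)$. Then choose $b(l)>l$ so that the following hold for all $\sigma,\tau\in\fn{l}{j}$ and all $w\supseteq f\re[l,\omega)$ which agree with $z$ on $[l,b(l))$:
\begin{enumerate}
\item[(i)] $F(w^\sigma)\re m(l)=F(z^\sigma)\re m(l)$;
\item[(ii)] if $F(z^\sigma)=F(z^\tau)$ then $F(w^\sigma)=F(w^\tau)$.
\end{enumerate}
Continuity gives (i). For (ii), the Cohen generic point $z$ is interior to the closed set $\{w\in[f]:F(w^\sigma)=F(w^\tau)\}$ whenever it belongs to it.

Choose $i_0$ so that $b(a_i+1)\leq a_{i+1}$ for $i\geq i_0$ and $x$ agrees with $z$ outside $X$ above $a_{i_0}$. Let $C$ be the compact set of all $w\in\fn{\omega}{j}$ which agree with $x$ on $a_{i_0}+1$, and with $z$ outside $X$ above $a_{i_0}$. Then $x\in C$, and the tree $S$ of initial segments of members of $F[C]$ belongs to $V_{\delta_\xi+4}$.

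Every node of $S$ has at most $j$ immediate successors. To see this, put $m_i=m(a_i+1)$. By (i), for $w\in C$ and $i\geq i_0$ the sequence $F(w)\re m_i$ depends only on $w\re(a_i+1)$. In particular $S$ does not split below $m_{i_0}$. Suppose that $i\geq i_0$ and $m_i\leq n<m_{i+1}$, and that $v,w\in C$ satisfy $F(v)\re n=F(w)\re n$ and $v(a_{i+1})=w(a_{i+1})$. Let $\sigma=v\re(a_i+1)$ and $\tau=w\re(a_i+1)$. By (i) and the choice of $m$, $F(z^\sigma)=F(z^\tau)$. By (ii), $F(w)=F(w^\sigma)$. But $w^\sigma\in C$ agrees with $v$ on $a_{i+1}+1$, so $F(w)(n)=F(v)(n)$. The successor of a node of length $n$ is thus determined by the letter at $a_{i+1}$.

Now let $\beta\geq\delta_\xi+4$ be marked, let $p\in\PF_k\cap V_\beta$, and let $t$ be the pattern obtained from $p$. Given a Cohen condition of length $l$, extend it by values less than $k$, treating in turn the finitely many $\rho\in S$ of length $l$. At the next available $n\notin\dom(p)$ choose $c_\beta(n)<k$ so that $\rho\cup t\re[l,n]\notin S$; this is possible because $j<k$. The resulting condition forces that no branch of $S$ contains $t\re[l,\omega)$. By genericity this happens for arbitrarily large $l$. As $y$ is a branch of $S$, it follows that $\beta\notin\Gamma_k(y)$.

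\smallskip\noindent\emph{Case 2: $j=1$.} Suppose that $\beta\in\Gamma_k(y)$ and $\beta\geq\delta_{\xi_0}$. Since the chain is continuous and $\beta$ is marked, there is $\xi\geq\xi_0$ with $\delta_\xi+4\leq\beta<\delta_{\xi+1}$. Let $F$ be the evaluation map on $[f_\xi]^*$ of the name for $y$, and let $t\subseteq y$ be a cofinite part of a $k$-pattern at $\beta$. Since $t\in V_{\delta_{\xi+1}}$, Lemma~\ref{l:interior} gives $\sigma$ such that
\begin{equation}\label{e:forced}
x\in[h_\xi^\sigma]\quad\text{and}\quad(\forall w\in[h_\xi^\sigma])\ t\subseteq F(w).
\end{equation}
Let $C=[f_\xi^\sigma]$. The map $F$ is not constant on any neighbourhood of $x$ in $C$, since otherwise $y\in V_\beta$.

Define two functions in $V_{\delta_\xi+2}$. Let $m(l)$ be the largest $m\leq l$ such that $F(w)\re m$ depends only on $w\re l$ for $w\in C$. By uniform continuity $m(l)$ tends to infinity. Choose $b(l)>l$ with the following property. Whenever $\rho\in\fn{l}{2}$ and $F$ is not constant on $C\cap[\rho]$, there are $n<b(l)$ and extensions $\rho_0,\rho_1\in\fn{b(l)}{2}$ of $\rho$ such that the sets $C\cap[\rho_0]$ and $C\cap[\rho_1]$ are non-empty and $F(\cdot)(n)$ takes different constant values on them. Necessarily $n\geq m(l)$.

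Let $X_\xi=\{a_0<a_1<\cdots\}$. For all large $i$, apply this to $l=a_i+1$ and $\rho=x\re l$. By \eqref{e:sparse}, $b(l)\leq a_{i+1}$, so $h_\xi$ and $f_\xi$ coincide on $[l,b(l))$. Hence $\rho_0$ and $\rho_1$ are both compatible with $h_\xi^\sigma$, and \eqref{e:forced} shows that $n\notin\dom(t)$. Therefore only finitely many of the intervals $[m(a_i+1),a_{i+1})$ are contained in $\dom(t)$.

However, this sequence of intervals belongs to $V_\beta$ and its left endpoints tend to infinity. So $c_\beta$ vanishes on infinitely many of them. Since $k\geq2$, all but finitely many of these are contained in $\dom(t)$, a contradiction.
\end{proof}

The construction therefore reaches step $\lambda$. The resulting member of $\K$ forces that $f_\lambda$ almost contains every $h_\xi$, and hence that
$$[f_\lambda]^*\cap\bigcup_{0<\xi<\lambda}A_\xi=\emptyset\qquad\text{and}\qquad h_0\subseteq^*f_\lambda.$$
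The condition $\bp_0$ and the names were arbitrary. For $j=1$ it follows that $\cov(\M_2)\geq\kappa(1)$. For $j\geq2$, a finite change makes $f_\lambda$ extend the arbitrary function $h_0\in\PF_j$. So the union of the $A_\xi$ is in $\R_j$, and $\add(\R_j)\geq\kappa(j)$. Together with Lemma~\ref{l:upper} and Theorem~\ref{t:tukey}, this proves Theorem~\ref{t:cov}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:generic}]
The order $\K$ is ${<}\theta$-closed and has size at most $\theta$. It therefore preserves cofinalities and adds no sequences of ordinals of length less than $\theta$. The lengths of the members of the generic chain are unbounded in $\theta$. Since no $\omega_1$-sequences are added, each $\Poset_\alpha$ remains ccc, and hence so is their finite support limit $\Poset_\theta$. This limit has size at most $\theta=\theta^{\aleph_0}$, which gives (2).

In the extension by $\K$, the chain condition and the regularity of $\theta$ show that a $\Poset_\theta$-name for a real, or for a set of fewer than $\theta$ reals, is equivalent to a $\Poset_\alpha$-name in $H(\theta)$ for some $\alpha<\theta$. This name belongs to $V$. The members of $\K$ which decide it and have length at least $\alpha$ are dense, which gives (3).
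\end{proof}

\end{document}
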